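\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\cX{\mathcal{X}}

\title{A short proof of disjointness for von Neumann flows\\ with different jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dong and Kanigowski showed that two von Neumann flows with one singularity are
disjoint when the jumps of their roof functions have different absolute values.
We give a short proof which treats all irrational rotation numbers at once.
An integration by parts shows that a flow with jump $B$ has small correlations
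near the frequency $2\pi/B$, and an explicit weak limit shows that a flow with a
smaller jump does not. The two spectral types are therefore mutually singular on
an interval, and this already forces disjointness.
\end{abstract}

\tableofcontents

\section{Introduction}

We are concerned with joinings of the weakly mixing flows on $\T^2$ which go back
to von Neumann \cite{vN}. We keep the setting of \cite{DK}. The flow $(v_t^{\cX})$
is generated by a vector field $\cX=\cX_H/p$, where $\cX_H$ is locally Hamiltonian
and the smooth function $p\geq0$ vanishes only at the singular point. After a disc
of periodic orbits is removed, there remains an ergodic component $E_\cX$, on which
the flow is considered. Put $\omega_\cX=\langle\cX,\cdot\rangle/\langle\cX,\cX\rangle$.
Our aim is a simpler proof of the following result.

\begin{theorem}[Dong and Kanigowski \cite{DK}]\label{th0}
Two von Neumann flows $(v_t^{\cX_1})$, $(v_t^{\cX_2})$ with one singularity are
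disjoint whenever
$|\int_{E_{\cX_1}}d\omega_{\cX_1}|\neq|\int_{E_{\cX_2}}d\omega_{\cX_2}|$.
\end{theorem}

As in \cite{DK}, the starting point is the known special representation (see
\cite{FL09} and \cite[Section 1]{DK}). On $E_\cX$ the flow is isomorphic to the
special flow over an irrational rotation under a roof
\begin{equation}\label{roof}
f(x)=A_f\{x\}+f_{ac}(x),\qquad \inf f>0,\qquad
f_{ac}\text{ absolutely continuous on }\T,
\end{equation}
with $A_f=\int_{E_\cX}d\omega_\cX$. Theorem \ref{th0} is thus contained in the next
statement. It is Theorem 2 of \cite{DK}, where $f_{ac}$ and $g_{ac}$ are taken to
be $C^1$.

\begin{theorem}\label{th1}
Let $\alpha,\beta$ be irrational and let $f,g$ be of the form \eqref{roof}, with
$|A_f|\neq|A_g|$. Then the special flow $(T_t)$ over the rotation by $\alpha$ under
$f$ is disjoint from the special flow $(S_t)$ over the rotation by $\beta$ under $g$.
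\end{theorem}

One of the jumps may be zero, and $\int f$ need not equal $\int g$. The proof also
has a spectral consequence.

\begin{corollary}\label{cor}
If, in Theorem \ref{th1}, both $\alpha$ and $\beta$ have unbounded partial
quotients, then the two flows are spectrally disjoint.
\end{corollary}

Kanigowski and Solomko \cite{KS} first proved that the flows are not isomorphic.
Both \cite{KS} and \cite{DK} follow pairs of nearby orbits until they separate.
The argument of \cite{DK} verifies the disjointness criterion of \cite{KLU}. It
treats bounded and unbounded type separately, and then splits further according to
the times at which the pairs meet the discontinuities. The proof below studies each
flow on its own and has no cases. It uses only the spectral theorem, the ergodic
decomposition, Weyl's equidistribution theorem and the Denjoy--Koksma inequality.

Several ideas are borrowed. Weak limits along denominators were applied to
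disjointness of special flows by Fr\k{a}czek and Lema\'nczyk \cite{FL04,FL05}, and
Proposition \ref{limit} is an explicit instance of their limit theorem. Berk and
Kanigowski \cite{BK} computed such limits for piecewise linear roofs and compared
their Fourier transforms to separate rescalings of a flow. Sheng \cite{Sh} obtained
spectral disjointness for $f=g$, every $\alpha$ and almost every $\beta$, by finding
times along which one flow mixes. Proposition \ref{cri} rests on a familiar use of
the shifts of an ergodic joining (compare \cite{FL05}). Integration by parts along
sheared curves is also a standard tool, for cocycles \cite{ILM} and for parabolic
flows \cite{FU}. The step which we have not seen elsewhere is Proposition
\ref{upper}. There the boundary terms produced by the jumps add up to a single
integral along the orbit of the discontinuity. This gives a bound at \emph{all}
large times, so the denominators of $\alpha$ never have to be compared with those of
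$\beta$.

\medskip
\textbf{Plan of the paper.} Section \ref{sec:def} fixes notation. Section
\ref{sec:cri} shows that spectral singularity on one interval implies disjointness.
Theorem \ref{th1} is proved in Section \ref{sec:proof} and Corollary \ref{cor} in
Section \ref{sec:cor}.

\section{Definitions and notations}\label{sec:def}

\subsection{Joinings, spectral measures}

All flows are measurable and act on standard probability spaces. A \emph{joining} of
$(T_t)$ on $(X,\mu)$ and $(S_t)$ on $(Y,\nu)$ is a $(T_t\times S_t)$-invariant
measure with marginals $\mu$ and $\nu$. The flows are \emph{disjoint} if
$\mu\otimes\nu$ is the only joining. For ergodic flows it suffices to check this for
ergodic joinings, because almost every ergodic component of a joining is a joining.

We write $T_tF=F\circ T_t$. The spectral measure $\sigma_F$ of $F\in L^2$ is
defined by
\[
\langle T_tF,F\rangle=\hat\sigma_F(t)=\int_\R e^{it\xi}\,d\sigma_F(\xi).
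\]
Let $\sigma_T$ be the maximal spectral type on the space $L^2_0$ of functions with
zero mean. Every probability measure $\sigma\ll\sigma_T$ equals $\sigma_F$ for some
unit vector $F\in L^2_0$. Two flows are \emph{spectrally disjoint} if
$\sigma_T\perp\sigma_S$. For $A\in\R$ put
\[
\kappa_A(\xi)=\int_{-1/2}^{1/2}e^{iA\xi u}\,du=\frac{\sin(A\xi/2)}{A\xi/2},
\]
with the value $1$ when $A\xi=0$.

\subsection{Birkhoff sums}

Let $p_n/q_n$ be the convergents of $\alpha$, so that $\gcd(p_n,q_n)=1$ and
$|\alpha-p_n/q_n|<1/(q_nq_{n+1})\le 1/q_n^2$. For $\varphi:\T\to\R$ and $n\geq0$ let
$\varphi^{(n)}(x)=\sum_{j=0}^{n-1}\varphi(x+j\alpha)$ and
$\varphi^{(-n)}(x)=-\varphi^{(n)}(x-n\alpha)$. The next lemma is classical.

\begin{lemma}\label{sums}
Let $\varphi\in L^1(\T)$ have zero mean.
\begin{itemize}
\item[(a)] $\big\|\max_{1\le n\le N}|\varphi^{(n)}|\big\|_{L^1}=o(N)$ as $N\to\infty$.
\item[(b)] If $\varphi$ is absolutely continuous on $\T$, then
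$\varphi^{(q_n)}\to0$ uniformly.
\end{itemize}
\end{lemma}

\begin{proof}
A trigonometric polynomial with zero mean has the form $u(x+\alpha)-u(x)$ with $u$
continuous, so both claims hold for it. The general case follows by approximation.
For (a) use $\|\max_{n\le N}|\varphi^{(n)}|\|_{L^1}\le N\|\varphi\|_{L^1}$. For (b)
use the Denjoy--Koksma inequality
$\sup|\varphi^{(q_n)}|\le\operatorname{Var}\varphi=\|\varphi'\|_{L^1}$
\cite[Chapter VI]{He}.
\end{proof}

\subsection{Special flows}

Let $f$ be as in \eqref{roof} and let $c_f=\int_\T f$. Define $\Gamma$ on
$\T\times\R$ by $\Gamma(x,s)=(x+\alpha,s-f(x))$, so that
\[
\Gamma^n(x,s)=(x+n\alpha,\,s-f^{(n)}(x)),\qquad n\in\Z.
\]
The set $\T^f=\{(x,s):0\le s<f(x)\}$ is a fundamental domain for $\Gamma$, and we
give it the probability measure $dx\,ds/c_f$. The special flow is the vertical flow
modulo $\Gamma$, and it is ergodic. We regard functions on $\T^f$ as
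$\Gamma$-invariant functions on $\T\times\R$. Then $T_tF(x,s)=F(x,s+t)$.

For $\psi\in C_c^\infty(\T\times\R)$ put
$\tilde\psi=\sum_{n\in\Z}\psi\circ\Gamma^n$. Since $\inf f>0$, the number of nonzero
terms at a point is uniformly bounded, and only finitely many terms meet a given
strip $|s|\le C$. Hence $\tilde\psi$ is bounded, and in each such strip it is
continuous off finitely many vertical lines, which lie over points of $\Z\alpha$.
The functions $\tilde\psi$ are dense in $L^2$, as one sees by taking $\psi$
supported in the interior of $\T^f$. Unfolding the sum gives
\begin{equation}\label{unfold}
\langle F,\tilde\psi\rangle=\frac1{c_f}\iint_{\T\times\R}F\,\overline{\psi}\,dx\,ds .
\end{equation}
We will also need the equidistribution of the orbit of $(0,0)$:
\begin{equation}\label{equi}
\frac1t\int_0^t|\tilde\psi(0,u)|^2\,du\longrightarrow\|\tilde\psi\|^2
\qquad\text{as }t\to\pm\infty.
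\end{equation}
Indeed, for $t=f^{(n)}(0)$ the left side equals $\varphi^{(n)}(0)/f^{(n)}(0)$, where
$\varphi(x)=\int_0^{f(x)}|\tilde\psi(x,s)|^2ds$. Both $\varphi$ and $f$ are Riemann
integrable, so Weyl's theorem applies. These values of $t$ have bounded gaps, which
gives \eqref{equi}.

\section{Disjointness criterion}\label{sec:cri}

\begin{proposition}\label{cri}
Let $(T_t)$ be ergodic and let $(S_t)$ be weakly mixing. If $\sigma_T$ and
$\sigma_S$ are mutually singular on some nonempty open interval $I$, then the flows
are disjoint.
\end{proposition}

\begin{proof}
Shrink $I$ so that $0\notin I$. Let $\rho$ be an ergodic joining. Each shift
$\rho_r=(\mathrm{Id}\times S_r)_*\rho$ is again an ergodic joining.

View $F\in L^2(\mu)$ and $G\in L^2(\nu)$ as elements of $L^2(\rho)$. The spectral
theorem for $(T_t\times S_t)$ gives a complex measure $\tau$ on $\R$ with
\[
\int\overline{F(x)}G(y)\,d\rho_r=\langle S_rG,F\rangle_{L^2(\rho)}
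=\int e^{ir\xi}\,d\tau(\xi),
\]
and $|\tau(D)|^2\le\sigma_F(D)\sigma_G(D)$ for Borel sets $D$. By the hypothesis,
$\tau$ vanishes on all Borel subsets of $I$. Fix a Schwartz function $w\neq0$ such
that $\int w(r)e^{ir\xi}dr=0$ for $\xi\notin I$, and integrate the last display
against $w(r)\,dr$. The right side gives $0$. Since $F$ and $G$ are arbitrary,
\[
\int_\R w(r)\,\rho_r\,dr=0
\]
as a measure on $X\times Y$.

The same identity holds for the real and imaginary parts of $w$, so it holds for
some real $w\ne0$. Then $\int w^+(r)\rho_r\,dr=\int w^-(r)\rho_r\,dr$. By uniqueness
of the ergodic decomposition, the Borel map $r\mapsto\rho_r$ sends the mutually
singular measures $w^+dr$ and $w^-dr$ to the same nonzero measure. This map is
therefore not injective, and so $\rho_r=\rho$ for some $r\neq0$.

By weak mixing, $S_r$ is ergodic. The mean ergodic theorem now yields
\[
\int F(x)G(y)\,d\rho=\int F(x)\,\frac1N\sum_{k=1}^NG(S_{kr}y)\,d\rho
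\longrightarrow\int F\,d\mu\int G\,d\nu .
\]
Thus $\rho=\mu\otimes\nu$.
\end{proof}

\section{Proof of Theorem \ref{th1}}\label{sec:proof}

The first two subsections concern a single special flow $(T_t)$, over any irrational
$\alpha$ and under any roof \eqref{roof}. In them we write $A=A_f$.

\subsection{An upper bound at all large times}

\begin{proposition}\label{upper}
Suppose that $A\neq0$. Then every probability measure $\sigma\ll\sigma_T$ satisfies
\[
\limsup_{t\to+\infty}|\hat\sigma(t)|\le\Big(\int\kappa_A^2\,d\sigma\Big)^{1/2}.
\]
In particular, $\sigma_T$ has no atoms, that is, $(T_t)$ is weakly mixing.
\end{proposition}

\begin{proof}
We will show that, for $F\in L^2_0$ and $G\in L^2$,
\begin{equation}\label{main}
\limsup_{t\to+\infty}|\langle T_tF,G\rangle|\le
\Big\|\frac1A\int_0^AT_uF\,du\Big\|\,\|G\| .
\end{equation}
Taking $G=F$ with $\sigma_F=\sigma$ gives the stated bound. An atom of $\sigma_T$
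at $\xi$ would have $\xi\neq0$ by ergodicity, and $\sigma=\delta_\xi$ would give
$1\le|\kappa_A(\xi)|<1$.

Both sides of \eqref{main} are continuous in $F$ and $G$. We may therefore assume
\[
F=\widetilde{\partial_s\phi},\qquad G=\tilde\psi,\qquad
\phi,\psi\in C_c^\infty(\T\times\R).
\]
Such $F$ are dense in $L^2_0$. Indeed, they form a subspace of $L^2_0$ containing
every $T_r\tilde\phi-\tilde\phi$, and a function orthogonal to all of these is
invariant, hence constant. Put
\begin{equation}\label{chi}
\chi(x,s)=\phi(x,s)-\phi(x,s-A),\qquad\text{so that}\qquad
\tilde\chi=\int_{-A}^0T_uF\,du .
\end{equation}
Choose $K$ such that $\phi,\psi,\chi$ vanish for $|s|\geq K$, and let $t>2K$. For a
function $\zeta$ on $\T\times\R$ write
\[
\zeta_n(x,s)=\zeta(\Gamma^n(x,s+t))=\zeta\big(x+n\alpha,\;s+t-f^{(n)}(x)\big).
\]

\textbf{Integration by parts.} Let $n\geq1$. The function $f^{(n)}$ is absolutely
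continuous between the points $-j\alpha$, $0\le j<n$. At each of these points its
left limit exceeds its value by $A$. Integrating $\partial_x(\phi_n\overline\psi)$
over $\T$, with $s$ fixed, we get
\begin{equation}\label{parts}
\int_\T(f')^{(n)}\,(\partial_s\phi)_n\overline\psi\,dx
=\sum_{j=0}^{n-1}(\chi_n\overline\psi)(-j\alpha,s)
+\int_\T\big[(\partial_x\phi)_n\overline\psi+\phi_n\,\partial_x\overline\psi\big]dx .
\end{equation}
Now sum \eqref{parts} over $n\geq1$ and integrate over $s\in\R$. For any $n\in\Z$,
each product in \eqref{parts} vanishes unless
\begin{equation}\label{supp}
|s|<K\quad\text{and}\quad|f^{(n)}(x)-t|<2K .
\end{equation}
This forces $1\le n\le N:=2t/\inf f$, and leaves a bounded number of values of $n$
for each $x$. In particular, the last integral in \eqref{parts} contributes $O(1)$.
Here and below the implied constants do not depend on $t$.

\textbf{The left side.} The function $v=f'-Af/c_f$ has zero mean. Under
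\eqref{supp},
\[
(f')^{(n)}(x)=\frac A{c_f}f^{(n)}(x)+v^{(n)}(x)
=\frac{At}{c_f}+O\Big(1+\max_{1\le l\le N}|v^{(l)}(x)|\Big).
\]
Also $\sum_n(\partial_s\phi)_n=T_tF$. By \eqref{unfold} and Lemma \ref{sums}(a), the
left side of \eqref{parts} contributes $At\langle T_tF,G\rangle+o(t)$.

\textbf{The jumps.} In the term indexed by $(n,j)$ write $n=j+m$, and translate the
variable $s$ by setting $(-j\alpha,s)=\Gamma^{-j}(0,u)$. Then
$\Gamma^n(-j\alpha,s+t)=\Gamma^m(0,u+t)$. The indices $j\geq0$ and $m\geq1$ run
independently, so the jumps contribute
\[
\int_\R\chi_+(u+t)\,\overline{\psi_-(u)}\,du,\quad\text{where}\quad
\chi_+(u)=\sum_{m\geq1}\chi(\Gamma^m(0,u)),\quad
\psi_-(u)=\sum_{j\geq0}\psi(\Gamma^{-j}(0,u)).
\]
Both functions are bounded. We have $\chi_+(u)=\tilde\chi(0,u)$ and $\psi_-(u)=0$
for $u\geq K$, while $\chi_+(u)=0$ and $\psi_-(u)=G(0,u)$ for $u\le-K$. Up to
$O(1)$, the contribution is thus
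$\int_{-t}^0\tilde\chi(0,u+t)\overline{G(0,u)}\,du$.

Collecting the three terms and dividing by $t$, we obtain
\[
A\,\langle T_tF,G\rangle
=\frac1t\int_{-t}^0\tilde\chi(0,u+t)\,\overline{G(0,u)}\,du+o(1).
\]
By the Cauchy--Schwarz inequality and \eqref{equi}, the right side has modulus at
most $\|\tilde\chi\|\,\|G\|+o(1)$. By \eqref{chi},
$\|\tilde\chi\|=\|\int_0^AT_uF\,du\|$, and \eqref{main} follows.
\end{proof}

\subsection{The limit along denominators}

\begin{proposition}\label{limit}
There are $t_n\to+\infty$ and $\theta\in[-1,1]$ such that every probability measure
$\sigma\ll\sigma_T$ satisfies
\[
\hat\sigma(t_n)\longrightarrow\int\kappa_A\,\kappa_{\theta A}\,d\sigma .
\]
If $\alpha$ has unbounded partial quotients, one can take $\theta=0$.
\end{proposition}

\begin{proof}
Pass to a subsequence of the convergents along which
$q_n^2(\alpha-p_n/q_n)\to\theta\in[-1,1]$. For unbounded partial quotients we can
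arrange $\theta=0$. Let $t_n=q_nc_f$ and
\[
h_n(x)=\sum_{l=0}^{q_n-1}\Big(\{x+l\alpha\}-\frac12\Big).
\]
By Lemma \ref{sums}(b), $r_n:=t_n-f^{(q_n)}=-Ah_n+o(1)$ uniformly on $\T$.

\textbf{The law of $h_n$.} Write $p=p_n$, $q=q_n$ and $\eta=\alpha-p/q$. For
$0<|l|<q$ we have $|l\eta|<1/q$, hence $\{l\alpha\}=\{lp/q\}+l\eta$. The function
$h_n$ has slope $q$ and drops by $1$ at each point $-j\alpha$, $0\le j<q$. The
midpoint of this drop is
\[
b_j=\sum_{\substack{0\le l<q\\ l\neq j}}\Big(\{(l-j)\alpha\}-\frac12\Big)
=\eta\sum_{l=0}^{q-1}(l-j)=q\eta\Big(\frac{q-1}2-j\Big),
\]
because the numbers $\{(l-j)p/q\}$ run through $1/q,\dots,(q-1)/q$. Fix $k\in\Z$ and
$\xi\neq0$. Integrating the derivative of $e^{i(2\pi kx+\xi h_n(x))}$ between the
drops gives, for large $q$,
\[
\int_\T e^{i(2\pi kx+\xi h_n(x))}\,dx
=\frac{2\sin(\xi/2)}{\xi+2\pi k/q}\cdot\frac1q\sum_{j=0}^{q-1}e^{i(\xi b_j-2\pi kj\alpha)} .
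\]
For $k\neq0$ the sum is geometric, with ratio tending to $e^{-2\pi ik\alpha}\neq1$,
so the integral tends to $0$. For $k=0$ the last factor is a Riemann sum, and the
integral tends to $\kappa_1(\xi)\kappa_\theta(\xi)$. These limits hold trivially for
$\xi=0$ too. By L\'evy's continuity theorem, for $x$ uniform on $\T$ the pair
$(x,h_n(x))$ converges in law to $(x,Z)$, where $Z$ is independent of $x$ and has
characteristic function $\kappa_1\kappa_\theta$.

\textbf{Correlations.} Let $F=\tilde\phi$ and $G=\tilde\psi$. By \eqref{unfold} and
the $\Gamma^{q_n}$-invariance of $F$,
\[
\langle T_{t_n}F,G\rangle=\int_\T\Phi\big(x,\,x+q_n\alpha,\,r_n(x)\big)\,dx,\qquad
\Phi(x,x',r):=\frac1{c_f}\int_\R F(x',s+r)\,\overline{\psi(x,s)}\,ds .
\]
The function $\Phi$ is bounded, and it is continuous wherever $x'\notin\Z\alpha$.
Its argument converges in law to $(x,x,-AZ)$, so
\[
\langle T_{t_n}F,G\rangle\longrightarrow\mathbb E\,\Phi(x,x,-AZ)
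=\mathbb E\,\langle T_{-AZ}F,G\rangle .
\]
By density, the outer terms of this relation agree in the limit for all
$F,G\in L^2$. For $G=F$ with $\sigma_F=\sigma$, the limit is
$\int\mathbb E\,e^{-iAZ\xi}\,d\sigma(\xi)=\int\kappa_A\kappa_{\theta A}\,d\sigma$.
\end{proof}

\subsection{End of the proof}

Take $t_n$ and $\theta$ from Proposition \ref{limit} for $(T_t)$, and put
$M=\kappa_{A_f}\kappa_{\theta A_f}$.

\medskip
\textbf{Claim.} \emph{If $A_g\neq0$ and $|M(\xi_0)|>|\kappa_{A_g}(\xi_0)|$, then
$\sigma_T$ and $\sigma_S$ are mutually singular on a neighbourhood of $\xi_0$.}

\begin{proof}[Proof of the Claim]
Choose $\epsilon>0$ and an open interval $I\ni\xi_0$ on which $M$ has constant sign
and $|M|>\epsilon>|\kappa_{A_g}|$. Suppose that $\sigma_T$ and $\sigma_S$ are not
mutually singular on $I$. Then some probability measure $\sigma$ carried by $I$ is
absolutely continuous with respect to both. Proposition \ref{limit} for $(T_t)$
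gives $\lim|\hat\sigma(t_n)|>\epsilon$. Proposition \ref{upper} for $(S_t)$ gives
$\lim|\hat\sigma(t_n)|\le\epsilon$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
By symmetry we may assume $|A_f|<|A_g|$. Then $A_g\neq0$, and $(S_t)$ is weakly
mixing by Proposition \ref{upper}. Let $\xi_0=2\pi/A_g$, so that
$\kappa_{A_g}(\xi_0)=0$. Since $|\theta A_f\xi_0/2|\le|A_f\xi_0/2|<\pi$, we have
$M(\xi_0)>0$. The Claim and Proposition \ref{cri} show that the flows are disjoint.
\end{proof}

\section{Proof of Corollary \ref{cor}}\label{sec:cor}

\begin{proof}[Proof of Corollary \ref{cor}]
Assume again that $|A_f|<|A_g|$. We may take $\theta=0$ for both flows. By the
Claim, $\sigma_T$ and $\sigma_S$ are mutually singular on
$\{|\kappa_{A_f}|>|\kappa_{A_g}|\}$. Exchanging the flows gives the same conclusion
on $\{|\kappa_{A_f}|<|\kappa_{A_g}|\}$, a set which is empty if $A_f=0$. What
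remains is the zero set of the analytic function $\kappa_{A_f}^2-\kappa_{A_g}^2$.
This function is nonzero at $2\pi/A_g$, so its zero set is countable. As $\sigma_S$
has no atoms, $\sigma_T\perp\sigma_S$.
\end{proof}

\end{document}
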